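\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}

\begin{center}
{\LARGE\bf The critical value for nonsingular Bernoulli actions\\[1ex] of nonamenable groups}
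\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We compute the critical value in Berendschot's phase transition for nonsingular Bernoulli actions, for every countable nonamenable group and arbitrary marginal measures. We prove that strong ergodicity holds all the way up to this value. At an interior critical value the action is amenable, and it is dissipative when the group is acylindrically hyperbolic.
\end{abstract}

\section{Introduction}

Let $G$ be a countable infinite group and let $(\mu_g)_{g\in G}$ be equivalent probability measures on a standard Borel space $X_0$. Assume that the \emph{Bernoulli action} $G\actson\prod_{g\in G}(X_0,\mu_g)$, given by $(g\cdot x)_h=x_{g^{-1}h}$, is nonsingular. By \cite{Kak48}, this means that $\sum_h H^2(\mu_h,\mu_{gh})<+\infty$ for all $g\in G$, where $H$ is the Hellinger distance. Any probability measure $\nu\sim\mu_e$ gives a path of nonsingular actions
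\begin{equation}\label{eq:path}
G\actson (X,\mu^t)=\prod_{g\in G}(X_0,\mu_g^t),\qquad \mu_g^t=(1-t)\nu+t\mu_g,\qquad t\in[0,1].
\end{equation}
Extending an example of Kosloff and Soo \cite{KS20}, Berendschot proved that there is a $t_1\in[0,1]$ such that \eqref{eq:path} is weakly mixing for $t<t_1$ and dissipative for $t>t_1$. For nonamenable $G$, he also found a $t_0>0$ such that \eqref{eq:path} is strongly ergodic for $t<t_0$, see \cite[Theorems A \& B]{Ber22}. These results do not locate $t_1$ and do not decide whether one can take $t_0=t_1$.

The known general criteria leave a gap. If $X_0=\{0,1\}$ and $\mu_g(0)$ stays away from $0$ and $1$, put $c_g(h)=\mu_h(0)-\mu_{g^{-1}h}(0)$. By \cite{VW17,BKV19}, the action is dissipative if $\sum_g\exp(-\kappa\|c_g\|_2^2)$ converges for $\kappa=1/2$, and weakly mixing if it diverges for a sufficiently large $\kappa>16$. For the Gaussian actions associated with an affine isometric action $\alpha$, Arano, Isono and Marrakchi \cite[Theorem B]{AIM19} placed the critical value between $\sqrt{2\delta(\alpha)}$ and $2\sqrt{2\delta(\alpha)}$, where $\delta(\alpha)$ is a Poincar\'e exponent. Exact values were found in \cite{AIM19} and \cite[Theorem C]{Ber22} for actions built from a tree. There the Radon--Nikodym cocycle is a tree-indexed random walk, so that the methods of \cite{LP92} apply.

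We determine $t_1$, and show that one can take $t_0=t_1$, for all nonamenable groups.

\begin{letterthm}\label{thm:A}
Let $G$ be a countable nonamenable group, let $G\actson\prod_{g\in G}(X_0,\mu_g)$ be a nonsingular Bernoulli action and let $\nu\sim\mu_e$. With the convention $\inf\emptyset=1$, put
\begin{equation}\label{eq:t1}
t_1=\inf\Bigl\{t\in[0,1]:\ \sum_{g\in G}\ \prod_{h\in G}\bigl(1-H^2(\mu^t_h,\mu^t_{gh})\bigr)<+\infty\Bigr\}.
\end{equation}
Then $t_1>0$ and the action \eqref{eq:path} has the following properties.
\begin{enumerate}
\item If $t<t_1$, it is weakly mixing, strongly ergodic and nonamenable.
\item If $t>t_1$, it is dissipative.
\item If $t=t_1<1$, it is amenable and not strongly ergodic. If moreover $G$ is acylindrically hyperbolic, it is dissipative.
\end{enumerate}
\end{letterthm}

Formula \eqref{eq:t1} can fail for amenable groups, see Remark \ref{rem:amenable}.

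Theorem \ref{thm:A} follows from a result about a single action. Let $G$ act with finite stabilizers on a nonempty countable set $I$, and consider a nonsingular \emph{generalized Bernoulli action}
\begin{equation}\label{eq:action}
G\actson(X,\mu)=\prod_{i\in I}(X_0,\mu_i):\qquad (g\cdot x)_i=x_{g^{-1}\cdot i}.
\end{equation}
It satisfies the \emph{Doeblin condition} if there are a probability measure $\nu$ and a $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:doeblin}
\mu_i\sim\nu\quad\text{and}\quad\mu_i\geq\gamma\nu\qquad\text{for all }i\in I.
\end{equation}
For the actions \eqref{eq:path} with $t<1$ this is automatic. We define
\begin{equation}\label{eq:delta}
a(g)=\prod_{i\in I}\bigl(1-H^2(\mu_i,\mu_{g\cdot i})\bigr),\qquad
\delta(\mu)=\inf\Bigl\{u>0:\sum_{g\in G}a(g)^u<+\infty\Bigr\}\in[0,+\infty].
\end{equation}

\begin{letterthm}\label{thm:B}
Let $G$ be a countable nonamenable group and assume that \eqref{eq:action} satisfies the Doeblin condition.
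\begin{enumerate}
\item If $\delta(\mu)>1$, the action is weakly mixing, strongly ergodic and nonamenable.
\item If $\delta(\mu)\leq1$, the action is amenable and not strongly ergodic.
\item If $\delta(\mu)<1$, or if $\delta(\mu)=1$ and $G$ is acylindrically hyperbolic, the action is dissipative.
\end{enumerate}
\end{letterthm}

For instance, let $f\colon G\to\R$ be bounded with $g\cdot f-f\in\ell^2(G)$ for all $g$, and let $\mu_g$ be Gaussian with mean $tf(g)$ and variance $1$. Then $a(g)=\exp(-t^2\|g\cdot f-f\|_2^2/8)$. So for these Gaussian actions of nonamenable groups, the upper bound of \cite{AIM19} is always attained.

For a discrete group acting on a tree, we obtain the complete phase diagram.

\begin{letterthm}\label{thm:C}
Let $T$ be a locally finite tree with root $v$ and let $G\subset\Aut(T)$ be a nonelementary discrete subgroup with Poincar\'e exponent $\delta_T=\inf\{u>0:\sum_g e^{-ud(v,g\cdot v)}<+\infty\}$. Let $\mu_0\sim\mu_1$ be probability measures on $X_0$. For an oriented edge $i$, put $\mu_i=\mu_0$ if $i$ points towards $v$ and $\mu_i=\mu_1$ otherwise. Then \eqref{eq:action} is weakly mixing and strongly ergodic if $1-H^2(\mu_0,\mu_1)>e^{-\delta_T/2}$, and dissipative if $1-H^2(\mu_0,\mu_1)\leq e^{-\delta_T/2}$.
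\end{letterthm}

Away from the critical value, weak mixing and dissipativity are due to Berendschot \cite[Theorem C]{Ber22}, who also allows nondiscrete closed subgroups. He treated the critical value for groups of full exponent on regular trees. For the free group $\mathbb{F}_d$ on its Cayley tree he proved strong ergodicity when $1-H^2(\mu_0,\mu_1)>(2d-1)^{-1/4}$; by Theorem \ref{thm:C} the optimal bound is $(2d-1)^{-1/2}$. For Gaussian actions coming from trees, nonamenability in the whole recurrent phase is proved in \cite[Section 6]{MV20}. For exact groups, two base points and finitely supported cocycles, the passage from nonamenability to strong ergodicity is a consequence of the solidity theorem in \cite{HIK20}.

We do not know whether $\delta(\mu)=1$ implies dissipativity for every nonamenable group. Also, Theorem \ref{thm:A} makes no claim when $t=t_1=1$, where the Doeblin condition may fail.

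The main step is to prove that $\delta(\mu)>1$ implies nonamenability. In place of a tree, we use a bounded function on $G$ with square summable gradient, whose level sets serve as two half-trees. A rank estimate shows that, in an amenable action, the translates of a measure by elements on opposite sides cannot overlap much. On the other hand, nonamenability of $G$ lets us arrange that the two sides depend on almost disjoint sets of coordinates, and this forces a large overlap. The plan is inspired by the trifurcation arguments of percolation theory \cite{BK89,BLPS99}.

\section{Preliminaries}

\subsection{Nonsingular group actions}\label{sec:actions}

For finite measures we write $\|\theta\|$ for the total variation norm and $\theta\wedge\theta'$ for the minimum. Let $G\actson(X,\mu)$ be a nonsingular action of a countable group on a standard probability space. Put
\[
\omega_g=\frac{dg\mu}{d\mu},\qquad Z=\sum_{g\in G}\omega_g,\qquad\text{so that}\quad\omega_{gh}(x)=\omega_g(x)\,\omega_h(g^{-1}\cdot x).
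\]
We call the action \emph{dissipative} if $Z<+\infty$ a.e.\ and \emph{infinitely recurrent} if $Z=+\infty$ a.e. Thus we allow a dissipative action to have finite stabilizers. For an essentially free action, dissipativity means that there is a fundamental domain. The action is \emph{weakly mixing} if its product with every ergodic probability measure preserving (pmp) action is ergodic. It is \emph{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(g\cdot A_n\triangle A_n)\to0$ for all $g$.

The action is \emph{amenable} in the sense of Zimmer if and only if there are Borel maps $p_n\colon X\to\Prob(G)$ such that
\begin{equation}\label{eq:reiter}
\|p_n(g\cdot x)-g\cdot p_n(x)\|_1\to0\quad\text{in measure, for every }g\in G,
\end{equation}
where $(g\cdot p)(h)=p(g^{-1}h)$, see \cite[Section 3.2]{AR00}. A dissipative action is amenable, since the map
\begin{equation}\label{eq:posterior}
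p\colon X\to\Prob(G):\qquad p(x)(g)=\omega_g(x)/Z(x)
\end{equation}
is equivariant. We use three more standard facts.
\begin{enumerate}
\item[(F1)] The Koopman representation of an amenable action is weakly contained in the regular representation \cite{AD03}.
\item[(F2)] An amenable action has a hyperfinite orbit equivalence relation \cite{CFW81}. So it is not strongly ergodic if $\mu$ is nonatomic.
\item[(F3)] If $G\actson X$ is infinitely recurrent and $G\actson Y$ is pmp and mixing, then every invariant function in $L^\infty(X\times Y)$ is independent of the $Y$-variable, see \cite[Theorem 2.3]{SW81} and \cite[Remark 7.4]{AIM19}.
\end{enumerate}

\subsection{Nonsingular Bernoulli actions}

For probability measures $\kappa,\lambda$ we have $H^2(\kappa,\lambda)=\frac12\int(\sqrt{d\kappa}-\sqrt{d\lambda})^2=1-\int\sqrt{d\kappa\,d\lambda}$. If $\kappa\sim\lambda$ and $E$ is any Borel set, the definition gives
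\begin{equation}\label{eq:hell}
\kappa(\{d\lambda/d\kappa<1/4\})\leq8H^2(\kappa,\lambda),\qquad\lambda(E)\leq2\kappa(E)+4H^2(\kappa,\lambda).
\end{equation}
For product measures $\kappa,\lambda$ on $X=X_0^I$ and $J\subset I$, we write $\lambda_J=\prod_{i\in J}\lambda_i$ and
\[
D_J(\kappa,\lambda)=\sum_{i\in J}H^2(\kappa_i,\lambda_i),\qquad D=D_I.
\]
Then $D_J^{1/2}$ satisfies the triangle inequality, and $|\kappa_J(A)-\lambda_J(A)|^2\leq2D_J(\kappa,\lambda)$ for every Borel set $A$.

Until the end of Section \ref{sec:B}, we fix a nonsingular action \eqref{eq:action} that satisfies \eqref{eq:doeblin}. A product measure is called \emph{admissible} if its marginals satisfy \eqref{eq:doeblin}, with the same $\nu$ and $\gamma$. Put $\ell(g)=D(\mu,g\mu)<+\infty$. The function $\ell^{1/2}$ is symmetric and subadditive. Since $H^2(\mu_i,\mu_j)\leq1-\gamma$, we have
\begin{equation}\label{eq:a}
a(g)=\int_X\sqrt{\omega_g}\,d\mu\qquad\text{and}\qquad e^{-\ell(g)/\gamma}\leq a(g)\leq e^{-\ell(g)}.
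\end{equation}
If $\sum_g a(g)<+\infty$, then $\sum_g\sqrt{\omega_g}<+\infty$ a.e.\ and the action is dissipative. This argument from \cite{VW17} does not need the Doeblin condition.

For a finite set $\cF\subset I$ we can factor
\begin{equation}\label{eq:factor}
\omega_g(x)=\frac{\chi_g(x_\cF)}{\chi_e(x_\cF)}\,\widetilde\omega_g(x_{I\setminus\cF}),\qquad\text{where}\quad\chi_g=\frac{d(g\mu)_\cF}{d\nu^\cF}\geq\gamma^{|\cF|},\quad\int\chi_g\,d\nu^\cF=1.
\end{equation}
So, almost everywhere, $Z$ is finite if and only if $\sum_g\widetilde\omega_g$ is finite. By Kolmogorov's zero-one law, \emph{the action is either dissipative or infinitely recurrent}.

\subsection{Removing noise}

For $s\in[1-\gamma/2,1)$, define the probability measures
\[
\eta_i^s=s^{-1}(\mu_i-(1-s)\nu),\qquad\eta^s=\prod_{i\in I}\eta_i^s.
\]
Then $\mu_i/2\leq\eta^s_i\leq2\mu_i$, so that $\eta^s$ satisfies the Doeblin condition with constant $\gamma/2$. As in \cite{KS20,Ber22}, we recover $\mu$ from $\eta^s$ by resampling. Equip $Y=(X_0\times\{0,1\})^I$ with the measure $(\nu\times(s,1-s))^I$, so that $G\actson Y$ is pmp and mixing. Define
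\[
\Psi\colon(X,\eta^s)\times Y\to(X,\mu):\qquad\Psi(x,(y,j))_i=\begin{cases}x_i&\text{if }j_i=0,\\ y_i&\text{if }j_i=1.\end{cases}
\]
This map is equivariant and measure preserving. We view $x$ and $z=\Psi(x,(y,j))$ as random variables on $(X,\eta^s)\times Y$.

\begin{lemma}\label{lem:noise}
The following statements hold.
\begin{enumerate}
\item $H^2(\eta_i^s,\eta_j^s)\leq4H^2(\mu_i,\mu_j)$ for all $i,j$. In particular, $G\actson(X,\eta^s)$ is nonsingular.
\item $\delta(\eta^s)\leq s\,\delta(\mu)$, and $\delta(\eta^s)\to\delta(\mu)$ as $s\to1$.
\item With $\omega_g^s=dg\eta^s/d\eta^s$, we have $\E|\omega_g^s(x)-\omega_g(z)|\to0$ as $s\to1$, for every $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=H^2(\mu_i,\mu_j)$ and $h'=H^2(\eta_i^s,\eta_j^s)$. By convexity of $H^2$ we have $h\leq sh'$, so that $1-h\geq(1-h')^s$. For real numbers $f,f'\geq\gamma>b\geq0$ we have
\[
\bigl|\sqrt{f-b}-\sqrt{f'-b}\bigr|\leq(1-b/\gamma)^{-1/2}\bigl|\sqrt f-\sqrt{f'}\bigr|.
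\]
Applied to the densities with respect to $\nu$, this gives $h'\leq c_sh$ with $c_s=s^{-1}(1-(1-s)/\gamma)^{-1}\leq4$. This proves 1. Since $h'\leq1-\gamma/2$, the mean value theorem gives $-\log(1-h')\leq-(1+\eps_s)\log(1-h)$, where $\eps_s=2(c_s-1)/\gamma\to0$. Hence $\delta(\mu)/(1+\eps_s)\leq\delta(\eta^s)\leq s\,\delta(\mu)$, which proves 2.

For 3, put $f_i=d\mu_{g^{-1}i}/d\mu_i$ and $f^s_i=d\eta^s_{g^{-1}i}/d\eta^s_i$. Then
\[
\E\sqrt{\omega_g^s(x)\omega_g(z)}=\prod_{i}(1-b_i(s)),\qquad b_i(s)=\tfrac12\,\E\bigl(f_i^s(x_i)^{1/2}-f_i(z_i)^{1/2}\bigr)^2\leq10H^2(\mu_i,\mu_{g^{-1}i}).
\]
Since $1-b_i(s)\geq s\int(f_i^sf_i)^{1/2}d\eta_i^s$, Fatou's lemma gives $b_i(s)\to0$. By dominated convergence $\sum_ib_i(s)\to0$. So $\omega^s_g(x)^{1/2}-\omega_g(z)^{1/2}\to0$ in $L^2$-norm, and 3 follows.
\end{proof}

\section{Nonamenability of Bernoulli actions with $\delta(\mu)>1$}

This section is devoted to the following result.

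\begin{theorem}\label{thm:nonamenable}
If $G$ is nonamenable and $\delta(\mu)>1$, then $G\actson(X,\mu)$ is nonamenable.
\end{theorem}

We need an upper and a lower bound for the overlap of two measures. The upper bound holds for all amenable actions. Its proof starts with a finite-dimensional rank argument in the spirit of \cite{CG86,LPV08}.

\begin{lemma}\label{lem:upper}
Let $\phi\colon G\to\R$, let $\beta,R>0$ and let $U,V\subset G$ be nonempty sets with at most $M$ elements each. Assume that
\[
\phi(u)-\phi(v)\geq\beta\quad\text{and}\quad\sum_{w\in G}|\phi(wu)-\phi(wv)|^2\leq R\qquad\text{for all }u\in U,\ v\in V.
\]
If $G\actson(X,\mu)$ is amenable, then every finite measure $\theta\prec\mu$ satisfies
\[
\Bigl\|\sum_{u\in U}u\theta\wedge\sum_{v\in V}v\theta\Bigr\|\leq K\|\theta\|,\qquad\text{where }K=6R\beta^{-2}(1+\log M).
\]
\end{lemma}

\begin{proof}
{\bf Claim 1.} For a finite set $\cC\subset G$, let $N(\cC)$ be the set of $w\in G$ such that both $wU$ and $wV$ meet $\cC$. Then $|N(\cC)|\leq R\beta^{-2}|\cC|$.

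\smallskip
{\it Proof of claim 1.} For each $w$ in the finite set $N=N(\cC)$, choose $y_w\in wU\cap\cC$ and $z_w\in wV\cap\cC$. Consider the $N\times N$ matrix
\[
A(w,w')=\phi(w'^{-1}y_w)-\phi(w'^{-1}z_w).
\]
Its rows lie in the span of the vectors $(\phi(w'^{-1}y))_{w'\in N}$ with $y\in\cC$, so its rank is at most $|\cC|$. The diagonal entries are at least $\beta$ and each row has squared norm at most $R$. Therefore
\[
\beta^2|N|^2\leq(\operatorname{Tr}A)^2\leq\operatorname{rank}(A)\,\operatorname{Tr}(A^*A)\leq|\cC|\,R\,|N|.
\]

{\bf Claim 2.} Every nonnegative $F\in\ell^1(G)$ satisfies
\begin{equation}\label{eq:l1}
\sum_{w\in G}\min\Bigl\{\sum_{u\in U}F(wu),\sum_{v\in V}F(wv)\Bigr\}\leq K\|F\|_1.
\end{equation}

{\it Proof of claim 2.} For $b>0$, let $W_b$ be the set of $w$ for which the minimum is at least $2b$, and let $F_b=F\,1_{\{F\geq b/M\}}$. If $w\in W_b$, the sums of $F_b$ over the disjoint sets $wU$ and $wV$ are both at least $b$. Let $\cC$ be the random finite set that contains each $y\in G$ independently with probability $1-e^{-F_b(y)/b}$. Each $w\in W_b$ belongs to $N(\cC)$ with probability at least $(1-e^{-1})^2>1/3$. So claim 1 gives
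\[
|W_b|\leq3R\beta^{-2}\sum_{y\in G}\min\{1,F_b(y)/b\}.
\]
The left side of \eqref{eq:l1} equals $2\int_0^\infty|W_b|\,db$, and $\int_0^\infty\min\{1,F_b(y)/b\}\,db=(1+\log M)F(y)$. This proves the claim.

\smallskip
Take $p_n$ as in \eqref{eq:reiter}. For $y\in G$, let $\theta_y^n$ be the image under $y$ of the measure $p_n(x)(y^{-1})\,d\theta(x)$. Then $\sum_y\|\theta^n_y\|=\|\theta\|$. Apply \eqref{eq:l1} to $F(y)=(d\theta_y^n/d\mu)(x)$ and integrate over $x$. Since translation by $w^{-1}$ preserves norms, we get
\begin{equation}\label{eq:transfer}
\sum_{w\in G}\Bigl\|\sum_{u\in U}w^{-1}\theta^n_{wu}\wedge\sum_{v\in V}w^{-1}\theta^n_{wv}\Bigr\|\leq K\|\theta\|.
\end{equation}
For $u\in U\cup V$, the density of $w^{-1}\theta^n_{wu}$ with respect to $u\theta$ is $x\mapsto(u\cdot p_n(u^{-1}\cdot x))(w^{-1})$. Replace each of these densities by $x\mapsto p_n(x)(w^{-1})$. This changes the left side of \eqref{eq:transfer} by at most
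\[
\sum_{u\in U\cup V}\int_X\|u\cdot p_n(x)-p_n(u\cdot x)\|_1\,d\theta(x)\to0,
\]
and turns it into $\|\sum_Uu\theta\wedge\sum_Vv\theta\|$.
\end{proof}

The lower bound is a robust form of a simple observation. If the densities of two measures exceed $L$ on independent events of probability $q$, then their overlap is at least $Lq^2$. We need this for exponentially small $q$, when independence only holds approximately.

\begin{lemma}\label{lem:lower}
For all $C,\eps>0$ there are $\eps_0,r_0>0$, depending only on $C,\eps,\gamma$, with the following property. Let $r\geq r_0$, $L>0$, $q\geq e^{-Cr}$ and $I=J\sqcup J'$. Let $\cA,\cA'$ be disjoint finite sets. Let $\kappa$, $\kappa'$ and $\lambda^\alpha$, $\alpha\in\cA\cup\cA'$, be admissible product measures such that, for $\alpha\in\cA$ and $\alpha'\in\cA'$,
\[
D(\kappa,\lambda^\alpha)\leq Cr,\quad D(\kappa',\lambda^{\alpha'})\leq Cr,\quad D_{J'}(\kappa',\lambda^\alpha)\leq\eps_0r,\quad D_J(\kappa,\lambda^{\alpha'})\leq\eps_0r.
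\]
For $\alpha\in\cA\cup\cA'$, let $w_\alpha>0$ and let $P_\alpha\leq(Lq)^{-1}w_\alpha\lambda^\alpha$ be a measure. Assume that $\sum_{\cA}P_\alpha$ and $\sum_{\cA'}P_{\alpha'}$ are probability measures, bounded above by $q^{-1}\kappa$ and $q^{-1}\kappa'$ respectively. Then
\[
\Bigl\|\sum_{\alpha\in\cA}w_\alpha\lambda^\alpha\wedge\sum_{\alpha'\in\cA'}w_{\alpha'}\lambda^{\alpha'}\Bigr\|\geq e^{-\eps r}Lq^2.
\]
\end{lemma}

\begin{proof}
The families $(P_\alpha)$ and $(P_{\alpha'})$ define probability measures on $\cA\times X$ and $\cA'\times X$. Take independent samples $(\alpha,x)$ and $(\alpha',x')$ from them, and an independent sample $y$ from $\nu^I$. Put
\[
E_i^{\alpha'}=\{d\lambda_i^{\alpha'}/d\kappa_i<1/4\}\ \text{ for }i\in J,\qquad E_i^\alpha=\{d\lambda_i^\alpha/d\kappa_i'<1/4\}\ \text{ for }i\in J',
\]
and define a random point $z\in X$ by
\[
z_i=\begin{cases}x_i&\text{if }i\in J\text{ and }x_i\notin E_i^{\alpha'},\\ x_i'&\text{if }i\in J'\text{ and }x_i'\notin E_i^\alpha,\\ y_i&\text{otherwise.}\end{cases}
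\]
Let $N$ be the number of $i\in J$ with $x_i\in E_i^{\alpha'}$. We first study this construction when $x$ or $x'$ is drawn from a product measure instead. We will take $\eps_0\leq1$.

\smallskip
{\it The coordinates in $J$.} Fix $\alpha,\alpha'$ and suppose that $x$ has law $\lambda^\alpha$. For $\tau\in(0,1)$, the measure $A\mapsto\E(\tau^N1_A(z_J))$ is the product over $i\in J$ of the measures
\[
\lambda_i^\alpha|_{X_0\setminus E_i^{\alpha'}}+\tau\lambda_i^\alpha(E_i^{\alpha'})\,\nu\ \leq\ \bigl(1+\tau\gamma^{-1}\lambda_i^\alpha(E_i^{\alpha'})\bigr)\lambda_i^\alpha.
\]
By \eqref{eq:hell}, $\sum_{J}\kappa_i(E_i^{\alpha'})\leq8\eps_0r$ and $\sum_{J}\lambda_i^\alpha(E_i^{\alpha'})\leq(16+4C)r$. Choose $\tau$ with $\tau\gamma^{-1}(16+4C)\leq\eps/8$, and then $\eps_1>0$ with $\eps_1\log(1/\tau)\leq\eps/8$. For all Borel sets $A\subset X_0^J$ we get
\begin{equation}\label{eq:onJ}
\PP(N\leq\eps_1r,\ z_J\in A)\leq\tau^{-\eps_1r}\,\E(\tau^N1_A(z_J))\leq e^{\eps r/4}\lambda_J^\alpha(A).
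\end{equation}

{\it The coordinates in $J'$.} Fix $\alpha$ and suppose that $x'$ has law $\kappa'$. The $z_i$, $i\in J'$, are then independent with laws $u_i\lambda_i^\alpha$, where
\[
u_i=1_{X_0\setminus E_i^\alpha}\frac{d\kappa_i'}{d\lambda_i^\alpha}+\kappa_i'(E_i^\alpha)\frac{d\nu}{d\lambda_i^\alpha}\leq4+\gamma^{-1}.
\]
Write $h_i=H^2(\kappa_i',\lambda_i^\alpha)$. We have $4\lambda_i^\alpha(E_i^\alpha)\leq\kappa_i'(E_i^\alpha)\leq8h_i$, and $(f-1)^2\leq9(\sqrt f-1)^2$ for $f\in[0,4]$. Hence
\[
\int(u_i-1)^2\,d\lambda_i^\alpha\leq2(18h_i+2h_i)+2(8h_i/\gamma)^2\leq168\gamma^{-2}h_i.
\]
As $\int u_i\,d\lambda_i^\alpha=1$, Taylor's formula gives $\int u_i^{m+1}d\lambda_i^\alpha\leq1+C_mh_i$ for every integer $m\geq1$, with $C_m$ depending only on $m$ and $\gamma$. By martingale convergence, the law of $z_{J'}$ has density $\Lambda^\alpha=\prod_{i\in J'}u_i$ with respect to $\lambda_{J'}^\alpha$, and $\E(\Lambda^\alpha(z_{J'})^m)\leq e^{C_m\eps_0r}$.

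\smallskip
We return to the actual samples. Given $\alpha$, the law of $x'$ is at most $e^{Cr}\kappa'$. Given $\alpha'$, the law of $x$ is at most $e^{Cr}\kappa$. Markov's inequality, applied to $(\Lambda^\alpha)^m$ and $e^{mN}$, gives
\begin{align*}
\PP(\Lambda^\alpha(z_{J'})>e^{\eps r/4})&\leq\exp\bigl((C+C_m\eps_0-m\eps/4)r\bigr),\\
\PP(N>\eps_1r)&\leq\exp\bigl((C+8e^m\eps_0-m\eps_1)r\bigr).
\end{align*}
Taking first $m$ large and then $\eps_0$ small, we make both bounds at most $e^{-r}$. Let $\Omega$ be the event that $N\leq\eps_1r$, that $\Lambda^\alpha(z_{J'})\leq e^{\eps r/4}$, and that the two analogous inequalities hold with the primed and unprimed data exchanged. For $r_0$ large, $\PP(\Omega)\geq1/2$.

Let $A\subset X$ be Borel. To estimate $\PP(\Omega,\,z\in A)$, first bound $P_\alpha$ by $(Lq)^{-1}w_\alpha\lambda^\alpha$. Keep $\alpha,\alpha',x',y_{J'}$ fixed, so that $z_{J'}$ is fixed, and integrate over $x$ and $y_J$ using \eqref{eq:onJ}. The resulting integrand does not involve $\alpha'$, so we may then bound the law of $x'$ by $q^{-1}\kappa'$. We find
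\[
\PP(\Omega,\,z\in A)\leq\frac{e^{\eps r/4}}{Lq^2}\sum_{\alpha\in\cA}w_\alpha\int_{A\cap\{\Lambda^\alpha\leq e^{\eps r/4}\}}\Lambda^\alpha\,d\lambda^\alpha\leq\frac{e^{\eps r/2}}{Lq^2}\sum_{\alpha\in\cA}w_\alpha\lambda^\alpha(A).
\]
By symmetry the same bound holds with $\cA'$. So the overlap is at least $\frac12e^{-\eps r/2}Lq^2$, which suffices for $r_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonamenable}]
Suppose that the action is amenable. By Kesten's criterion, there is a finitely supported symmetric $\sigma\in\Prob(G)$ whose convolution operator on $\ell^2(G)$ has norm $\rho<1$. Let $(k_n)$ and $(k_n')$ be independent right random walks with step distribution $\sigma$, starting at $e$. Note that $\PP(k_n=g)\leq\rho^n$ for all $g$. The group acts on functions on $I$ by $(g\xi)_i=\xi_{g^{-1}i}$. Since stabilizers are finite, $Q=\sum_g\sigma(g)g$ has norm at most $\rho$ on $\ell^2(I,\cH)$, for every Hilbert space $\cH$.

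\medskip
{\bf Claim 1.} There are $\phi\colon G\to[-1,1]$ and $C_0,\beta>0$ such that $\sum_w|\phi(wg)-\phi(w)|^2\leq C_0\ell(g)$ for all $g$, and $\PP(\phi(k_n)-\phi(k_n')\geq3\beta)\geq\beta$ for all large $n$.

\medskip
{\it Proof of claim 1.} We pass to a harmonic representative, as in \cite{BV97}. Let $\cH=L^2_\R(X_0,\nu)$ and $\xi_i=(\frac12d\mu_i/d\nu)^{1/2}\in\cH$. Then $g\xi-\xi\in\ell^2(I,\cH)$ has squared norm $\ell(g)$. Put $b=\sum_{j\geq0}Q^j(Q\xi-\xi)\in\ell^2(I,\cH)$. The function $\zeta=\xi+b$ satisfies $Q\zeta=\zeta$.

If $\zeta$ were fixed by the support of $\sigma$, we would have $\ell(k_n)\leq4\|b\|^2$ for all $n$. By \eqref{eq:a}, this contradicts the bound $\E\,a(k_n)\leq\rho^n$ given by (F1). So there are $o\in I$ and a unit vector $v\in\cH$ such that $\psi(g)=\langle(g\zeta)_o,v\rangle$ differs from $\psi(e)$ somewhere on the support of $\sigma$. Put $\phi(g)=\langle(g\xi)_o,v\rangle$. The first inequality holds with $C_0$ the order of the stabilizer of $o$.

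The sequence $\psi(k_n)$ is a martingale, so $\operatorname{Var}\psi(k_n)\geq\operatorname{Var}\psi(k_1)>0$. Also $\phi-\psi\in\ell^2(G)$, so $\E|\phi(k_n)-\psi(k_n)|^2\to0$. Thus the symmetric, uniformly bounded random variables $\phi(k_n)-\phi(k_n')$ have variance bounded away from zero for large $n$. This proves claim 1.

\medskip
Choose $c>0$ with $\sum_ga(g)^{1+2c}=+\infty$. Then $\sum_ga(g)e^{-2c\ell(g)}=+\infty$, so $\sum_{\ell(g)\leq r}a(g)\geq e^{cr}$ for infinitely many integers $r$. From now on $r$ is a large such integer, and implied constants do not depend on $r$. Choose a finite symmetric set $S\subset\{g:\ell(g)\leq r\}$ such that
\[
\Theta:=\sum_{g\in S}a(g)\in[e^{cr},e^{cr}+2].
\]
Put $M=|S|\,\Theta$. By \eqref{eq:a}, $\log M=O(r)$. Define
\[
W=\sum_{h\in S}\sqrt{\omega_h},\qquad\theta=W\mu,\qquad F(x)=\sum_{g\in S}\omega_g(x)W(g^{-1}\cdot x).
\]
Then $\|\theta\|=\Theta$, $F\mu=\sum_{g\in S}g\theta$ and $\int F\,d\mu=M$.

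\medskip
{\bf Claim 2.} There is an $L\in[1,M^2]$ such that $q=\frac12\mu(\{F\geq L\})$ satisfies
\begin{equation}\label{eq:level}
Lq^2\geq\frac{\Theta^2}{64(1+\log_2M)^2}\qquad\text{and}\qquad q\geq M^{-1}.
\end{equation}

{\it Proof of claim 2.} Put $R(g,x)=\omega_g(x)^{1/2}W(g^{-1}\cdot x)/W(x)$. Concavity of the square root, with the weights $\omega_g^{1/2}/W$, gives
\[
\sqrt{F(x)}\geq\sum_{g\in S}\omega_g(x)^{1/2}R(g,x)^{1/2}.
\]
The measure $\omega_g(x)^{1/2}d\mu(x)$ on $S\times X$ has mass $\Theta$. It is invariant under the involution $(g,x)\mapsto(g^{-1},g^{-1}\cdot x)$, which sends $R$ to $1/R$. Since $R^{1/2}+R^{-1/2}\geq2$, it follows that $\int\sqrt F\,d\mu\geq\Theta$.

The sets $\{F<1\}$ and $\{F>M^2\}$ each contribute at most $1$ to this integral. The rest of $X$ is covered by at most $1+\log_2M$ sets $\{L\leq F<4L\}$ with $L\in[1,M^2]$. For one of them, $4q\sqrt L\geq\Theta/(2(1+\log_2M))$. This is the first inequality. For large $r$ it gives $Lq^2\geq1$, which implies the second.

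\medskip
For $\alpha=(g,h)\in S^2$, put $w_\alpha=a(h)$. Let $\lambda^\alpha$ be the product measure whose $i$-th marginal is the normalized geometric mean of $(g\mu)_i$ and $(gh\mu)_i$. It is admissible, and
\begin{equation}\label{eq:mixture}
g\theta=\sum_{h\in S}\sqrt{\omega_g\omega_{gh}}\;\mu=\sum_{h\in S}w_{(g,h)}\lambda^{(g,h)}.
\end{equation}
For probability densities $f,f'$ with $A=\int\sqrt{ff'}$, H\"older's inequality gives $\int f^{3/4}f'^{1/4}\geq A^{3/2}$. This says that $H^2(f,\sqrt{ff'}/A)\leq H^2(f,f')$. Hence $D(g\mu,\lambda^\alpha)\leq\ell(h)$, and $D(\mu,\lambda^\alpha)\leq4r$. Define the measures
\[
P_\alpha=\frac{1_{\{F\geq L\}}}{2qF}\,w_\alpha\lambda^\alpha\leq(2Lq)^{-1}w_\alpha\lambda^\alpha.
\]
Their sum is the normalized restriction of $\mu$ to $\{F\geq L\}$, which is at most $(2q)^{-1}\mu$.

We now take two translates of this family that use almost disjoint sets of coordinates and are separated by $\phi$. Put $m_i=\sum_\alpha\|P_\alpha\|\,H^2(\mu_i,\lambda_i^\alpha)$, so that $\sum_im_i\leq4r$, and let $n=\lceil r^{1/4}\rceil$. Then
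\begin{align*}
\E\sum_{i\in I}\min\{(k_nm)_i,(k_n'm)_i\}&\leq\E\langle k_n\sqrt m,k_n'\sqrt m\rangle=\|Q^n\sqrt m\|_2^2\leq4r\rho^{2n},\\
\E\sum_{\alpha=(g,h)}\|P_\alpha\|\,|\phi(k_ng)-\phi(k_n)|^2&\leq C_0r\rho^n.
\end{align*}
Both bounds tend to $0$ as $r\to\infty$. By claim 1, for large $r$ we can fix values $k,k'$ of $k_n,k_n'$ such that $\phi(k)-\phi(k')\geq3\beta$, the first sum is at most $1/4$, and the second sum is at most $\beta^2/4$, both for $k$ and for $k'$. Note that $\ell(k^{-1}k')=O(n^2)=O(\sqrt r)$.

Put $J=\{i:(km)_i\geq(k'm)_i\}$ and $J'=I\setminus J$. Define
\begin{align*}
\cA&=\{\alpha=(g,h):\ |\phi(kg)-\phi(k)|\leq\beta,\ D_{J'}(k\mu,k\lambda^\alpha)\leq1\},\\
\cA'&=\{\alpha=(g,h):\ |\phi(k'g)-\phi(k')|\leq\beta,\ D_J(k'\mu,k'\lambda^\alpha)\leq1\},
\end{align*}
viewed inside two disjoint copies of $S^2$. We have $\sum_\alpha\|P_\alpha\|D_{J'}(k\mu,k\lambda^\alpha)=\sum_{i\in J'}(km)_i\leq1/4$. So Markov's inequality gives $\sum_{\cA}\|P_\alpha\|\geq1/2$. For $\alpha\in\cA$ we also have
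\[
D_{J'}(k'\mu,k\lambda^\alpha)\leq2\ell(k^{-1}k')+2=O(\sqrt r).
\]
The corresponding statements hold for $\cA'$.

For large $r$ we can therefore apply Lemma \ref{lem:lower}, with $\eps=c/2$ and a constant $C$ independent of $r$. We use $\kappa=k\mu$ and $\kappa'=k'\mu$, the product measures $(k\lambda^\alpha)_{\cA}$ and $(k'\lambda^\alpha)_{\cA'}$, and the families $(kP_\alpha)_\cA$ and $(k'P_\alpha)_{\cA'}$, each normalized to have total mass one. Put $U=\{kg:(g,h)\in\cA\}$ and $V=\{k'g:(g,h)\in\cA'\}$. By \eqref{eq:mixture}, we obtain
\[
\Bigl\|\sum_{u\in U}u\theta\wedge\sum_{v\in V}v\theta\Bigr\|\geq e^{-cr/2}Lq^2.
\]
For $u\in U$ and $v\in V$ we have $\phi(u)-\phi(v)\geq\beta$ and $\sum_w|\phi(wu)-\phi(wv)|^2\leq C_0\ell(u^{-1}v)=O(r)$. So by Lemma \ref{lem:upper}, the same overlap is $O(r^2\Theta)$. Together with \eqref{eq:level}, this gives $\Theta=O(r^4e^{cr/2})$, contradicting $\Theta\geq e^{cr}$.
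\end{proof}

\section{Strong ergodicity and the critical case: proof of Theorem \ref{thm:B}}\label{sec:B}

The next lemma is a spectral gap argument in the style of \cite{CI08}. In \cite[Section 5]{MV20} and \cite{Ber22} strong ergodicity is derived from a hypothesis on the Koopman representation. By working fibrewise, we only need nonamenability of the action.

\begin{lemma}\label{lem:strong}
If $G\actson(X,\eta^s)$ is ergodic and nonamenable for some $s\in[1-\gamma/2,1)$, then $G\actson(X,\mu)$ is strongly ergodic.
\end{lemma}

\begin{proof}
Let $A_n\subset(X,\mu)$ be almost invariant and put $f_n=1_{A_n}-\mu(A_n)$. Let $\xi_n(x)$ be the projection of $f_n(\Psi(x,\cdot))$ onto $L^2(Y)\ominus\mathbb{C}1$. Then $\|\xi_n(x)\|\leq1$, and $\|\xi_n(g\cdot x)-g\cdot\xi_n(x)\|\to0$ in $\eta^s$-measure.

The space $L^2(Y)\ominus\mathbb{C}1$ is a direct sum of subspaces indexed by the nonempty finite subsets of $I$, which $G$ permutes with finite stabilizers. So it embeds equivariantly in $\ell^2(G,\mathcal{K})$ for some Hilbert space $\mathcal{K}$. The maps $q_n\colon X\to\ell^1(G)$ given by $q_n(x)(g)=\|\xi_n(x)(g)\|^2$ are nonnegative and satisfy $\|q_n(g\cdot x)-g\cdot q_n(x)\|_1\to0$ in measure.

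Any weak$^*$ limit point of the functions $x\mapsto\|q_n(x)\|_1$ is invariant, hence a constant $b$. Suppose that $b>0$. By Mazur's lemma, there are convex combinations $\widetilde q_n$ of $\{q_j:j\geq n\}$ with $\|\widetilde q_n(x)\|_1\to b$ in measure. After normalization they satisfy \eqref{eq:reiter}, contradicting nonamenability. So $b=0$, which means that
\begin{equation}\label{eq:fibre}
\|f_n\|_2^2-\|\E(f_n(z)\mid x)\|_2^2=\int_X\|\xi_n(x)\|^2\,d\eta^s(x)\to0.
\end{equation}

We conclude with the contraction estimate from the proof of \cite[Theorem 3.3]{Ber22}. The operator $f\mapsto\E(f(z)\mid x)$ is the tensor product of the maps $L^2(\mu_i)\to L^2(\eta_i^s):f\mapsto sf+(1-s)\nu(f)$. These fix the constants. They send a function $f$ of mean zero to $s(f-\eta_i^s(f))$, whose squared norm is at most $s^2\eta^s_i(|f|^2)\leq s\,\mu_i(|f|^2)$. Hence $\|\E(f_n(z)\mid x)\|_2^2\leq s\|f_n\|_2^2$, and \eqref{eq:fibre} gives $\|f_n\|_2\to0$.
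\end{proof}

If $\delta(\mu)\leq1$, then $\delta(\eta^s)<1$ by Lemma \ref{lem:noise}, so that $G\actson(X,\eta^s)$ is dissipative. In that case we denote by $p^s\colon(X,\eta^s)\to\Prob(G)$ its equivariant map \eqref{eq:posterior}.

\begin{lemma}\label{lem:amenable}
If $\delta(\mu)\leq1$, then $G\actson(X,\mu)$ is amenable.
\end{lemma}

\begin{proof}
Put $q^s(z)=\E(p^s(x)\mid z)\in\Prob(G)$. Translating the joint law of $(x,z)$ by $g$ multiplies it by $\omega_g^s(x)$. By Bayes' formula and the equivariance of $p^s$,
\[
\omega_g(z)\;g\cdot q^s(g^{-1}\cdot z)=\E(\omega_g^s(x)p^s(x)\mid z).
\]
Therefore
\[
\int_X\|g\cdot q^s(z)-q^s(g\cdot z)\|_1\,d\mu(z)=\int_X\omega_g(z)\|g\cdot q^s(g^{-1}\cdot z)-q^s(z)\|_1\,d\mu(z)\leq\E|\omega_g^s(x)-\omega_g(z)|,
\]
which tends to $0$ as $s\to1$ by Lemma \ref{lem:noise}.
\end{proof}

An isometric action of $G$ on a metric space is \emph{acylindrical} if for every $\eps>0$ there are $R,N$ such that, for any two points at distance at least $R$, at most $N$ group elements move both points by at most $\eps$. The group $G$ is \emph{acylindrically hyperbolic} if it has a nonelementary acylindrical action on a hyperbolic space. Such an action has infinitely many loxodromic elements with pairwise disjoint pairs of limit points \cite[Theorem 1.1]{Osi16}.

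\begin{proposition}\label{prop:critical}
If $G$ is acylindrically hyperbolic and $\delta(\mu)\leq1$, then $G\actson(X,\mu)$ is dissipative.
\end{proposition}

The geometry enters only through the following count of branch points. Related counting lemmas are used for percolation in \cite{Hut19,CS25}.

\begin{lemma}\label{lem:geometry}
If $G$ is acylindrically hyperbolic, there are $U_1,\dots,U_6\subset G$ and $N\in\mathbb{N}$ such that
\begin{enumerate}
\item each $G\setminus U_l$ has infinitely many pairwise disjoint left translates;
\item for all $g_1,\dots,g_6\in G$, at most $N$ elements $w\in G$ satisfy $g_l\in wU_l$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an action as above and a base point $o$. Let $\Delta$ be such that the Gromov products satisfy $(y|y'')\geq\min\{(y|y'),(y'|y'')\}-\Delta$ at every base point. High powers of three independent loxodromic elements give $b_1,b_2,b_3\in G$ and $K>0$ such that, for distinct $b,b'\in B=\{b_1^{\pm1},b_2^{\pm1},b_3^{\pm1}\}$,
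\[
(bo|b'o)_o\leq K\qquad\text{and}\qquad d(o,bo)>2K+4\Delta.
\]
For $b\in B$ put $U(b)=\{g:d(go,bo)\leq d(go,o)\}$. If $g\in U(b)$, then $(go|bo)_o>K+2\Delta$. It follows that the six sets $U(b)$ are disjoint and that
\begin{equation}\label{eq:gromov}
(go|g'o)_o\leq K+2\Delta\qquad\text{if }g\in U(b),\ g'\in U(b'),\ b\neq b'.
\end{equation}
By definition, $b(G\setminus U(b^{-1}))\subset U(b)$. So for $b'\neq b^{\pm1}$ and $n\geq1$ we have $b'^nU(b^{-1})\subset U(b')$. Hence the sets $b'^nU(b^{-1})$, $n\geq0$, are pairwise disjoint. Since $G\setminus U(b)\subset bU(b^{-1})$, every left translate of $U(b)$ has property 1.

Put $U_l=U(b_l)$ for $l=1,2,3$. Suppose that $g_l\in wU_l\cap w'U_l$ for these $l$, and write $d=d(wo,w'o)$. For each $l$ we have $(g_lo|w'o)_{wo}+(g_lo|wo)_{w'o}=d$. After possibly exchanging $w$ and $w'$, the first term is at least $d/2$ for two indices $l,l'$. Then $(g_lo|g_{l'}o)_{wo}\geq d/2-\Delta$, and \eqref{eq:gromov} gives $d\leq\eps:=2K+6\Delta$.

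Let $R,N$ be the acylindricity constants for this $\eps$. Choose $b_0\in G$ with $d(o,b_0o)\geq R$ and put $U_{l+3}=b_0U_l$. If $w$ and $w'$ both satisfy the condition in 2, then $w^{-1}w'$ moves both $o$ and $b_0o$ by at most $\eps$. This proves 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Fix a sequence of values of $s$ tending to $1$ and write $\Lim$ for the limit along a free ultrafilter. For nonempty $U\subset G$, put
\[
\pi(U)=\lim_{\alpha\downarrow0}\ \Lim\ \eta^s(\{x:p^s(x)(U)<\alpha\}).
\]

{\bf Claim.} We have $\pi(kU)=\pi(U)$ for every $k\in G$.

\medskip
{\it Proof of claim.} By equivariance of $p^s$, we obtain $\pi(kU)$ by replacing the measure $\eta^s$ by $k^{-1}\eta^s$ in the definition of $\pi(U)$. Fix $\eps>0$. By Lemma \ref{lem:noise}, there is a finite set $\cF\subset I$ with $D_{I\setminus\cF}(\eta^s,k^{-1}\eta^s)\leq\eps^2/2$ for all $s$. The factorization \eqref{eq:factor} for $\eta^s$ gives
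\[
p^s(x)(U)=\frac{\sum_{g\in U}\widetilde\omega_g}{\sum_{g\in G}\widetilde\omega_g}\cdot\frac{A_U}{A_G},\qquad\text{where}\quad A_V=\frac{\sum_{g\in V}\widetilde\omega_g\chi_g}{\sum_{g\in V}\widetilde\omega_g}.
\]
The first factor only depends on $x_{I\setminus\cF}$, so its laws under $\eta^s$ and $k^{-1}\eta^s$ differ by at most $\eps$ on every set. For fixed $x_{I\setminus\cF}$, we have $A_V\geq(\gamma/2)^{|\cF|}$ and $\int A_V\,d\nu^\cF=1$. The $\cF$-marginals of $\eta^s$ and $k^{-1}\eta^s$ are bounded by $2^{|\cF|}(\mu_\cF+(k^{-1}\mu)_\cF)$, which is absolutely continuous with respect to $\nu^\cF$. So there is a $K$, independent of $s$, such that $K^{-1}\leq A_U/A_G\leq K$ with probability at least $1-\eps$ under both measures. Consequently
\[
(k^{-1}\eta^s)(\{x:p^s(x)(U)<\alpha\})\leq\eta^s(\{x:p^s(x)(U)<K^2\alpha\})+3\eps.
\]
This gives $\pi(kU)\leq\pi(U)$ for all $k$ and $U$, and the claim follows.

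\medskip
Take $U_l$ and $N$ from Lemma \ref{lem:geometry}. If the sets $k_j(G\setminus U_l)$ are disjoint, then $p^s(x)(k_jU_l)<1/2$ for at most one $j$. Hence $\sum_j\pi(k_jU_l)\leq1$, and the claim gives $\pi(U_l)=0$. Fix $\alpha>0$ such that
\[
\Lim\ \eta^s(\{x:p^s(x)(U_l)\geq\alpha\text{ for all }l\})\geq1/2.
\]

Suppose that $G\actson(X,\mu)$ is not dissipative, so that $Z=+\infty$ a.e. Then Lemma \ref{lem:noise} shows that $p^s(x)(e)=(\sum_g\omega_g^s(x))^{-1}\to0$ in probability. So for every $\beta>0$, the sets
\[
B^s=\{x:p^s(x)(e)\leq\beta\text{ and }p^s(x)(U_l)\geq\alpha\text{ for all }l\}
\]
satisfy $\Lim\eta^s(B^s)\geq1/2$. A change of variables gives
\[
\int_Xp^s(x)(w)\,1_{B^s}(w^{-1}\cdot x)\,d\eta^s(x)=\int_{B^s}p^s(x)(w^{-1})\,d\eta^s(x),
\]
and summing over $w$ gives the mass transport identity
\[
\eta^s(B^s)=\int_X\sum_{w\in G}p^s(x)(w)\,1_{B^s}(w^{-1}\cdot x)\,d\eta^s(x).
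\]
If $w^{-1}\cdot x\in B^s$, then $p^s(x)(w)\leq\beta$ and $p^s(x)(wU_l)\geq\alpha$ for all $l$. By Lemma \ref{lem:geometry}, every $p\in\Prob(G)$ satisfies $\sum_w\prod_lp(wU_l)\leq N$. So there are at most $N\alpha^{-6}$ such $w$, and $\eta^s(B^s)\leq\beta N\alpha^{-6}$. For small $\beta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
1. The action is nonamenable by Theorem \ref{thm:nonamenable}. By Lemma \ref{lem:noise} we can choose $s$ with $\delta(\eta^s)>1$. Then $G\actson(X,\eta^s)$ is nonamenable as well. So it is not dissipative, and hence infinitely recurrent.

Weak mixing now follows as in \cite[Theorem 3.1]{Ber22}. Let $G\actson X'$ be ergodic and pmp and let $F\in L^\infty((X,\mu)\times X')$ be invariant. By (F3), applied to the infinitely recurrent action on $(X,\eta^s)\times X'$, the function $F(\Psi(x,(y,j)),x')$ is a.e.\ equal to a function $F'(x,x')$. For finite $\cF\subset I$, restrict to the nonnegligible set where $j_i=1$ for all $i\in\cF$. We see that $F'$ does not depend on $x_\cF$. So $F'$ is a function of $x'$ only, and therefore constant. Thus $G\actson(X,\mu)$ is weakly mixing.

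Applying this conclusion to $\eta^s$ instead of $\mu$, we find that $G\actson(X,\eta^s)$ is ergodic. So Lemma \ref{lem:strong} gives strong ergodicity.

2. The action is amenable by Lemma \ref{lem:amenable}. Since $\delta(\mu)<+\infty$, the measure $\nu$ is not a point mass, and $\mu$ is nonatomic by \eqref{eq:doeblin}. Now apply (F2).

3. If $\delta(\mu)<1$, then $\sum_ga(g)<+\infty$. The other case is Proposition \ref{prop:critical}.
\end{proof}

\section{Phase transitions and trees: proof of Theorems \ref{thm:A} \& \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $a_t(g)$ for the product in \eqref{eq:t1}. For $t<t'$ we have $\mu_g^t=(1-t/t')\nu+(t/t')\mu_g^{t'}$. As in Lemma \ref{lem:noise}, convexity of $H^2$ gives
\begin{equation}\label{eq:monotone}
a_t(g)\geq a_{t'}(g)^{t/t'}\geq a_{t'}(g).
\end{equation}
Take $(k_n)$ and $\rho$ as in the proof of Theorem \ref{thm:nonamenable}. The function $a_t$ is positive definite, so the spectral theorem and Jensen's inequality give
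\[
\sum_{g\in G}a_t(g)\geq\rho^{-2n}\,\E\,a_t(k_{2n})\geq\bigl(\rho^{-1}\E\,a_t(k_1)\bigr)^{2n}\qquad\text{for all }n.
\]
By \eqref{eq:monotone}, $\E\,a_t(k_1)>\rho$ for small $t$. Hence $t_1>0$.

If $0<t<t_1$, choose $t'\in(t,t_1)$. Then $\delta(\mu^{t'})\geq1$, and \eqref{eq:monotone} gives $\delta(\mu^t)\geq t'/t>1$. Also $\delta(\mu^0)=+\infty$. So 1 follows from Theorem \ref{thm:B}, with $\gamma=1-t$. If $t>t_1$, then $\sum_ga_t(g)<+\infty$ by \eqref{eq:monotone}, which proves 2.

Finally, let $t_1<1$ and apply Lemma \ref{lem:noise} to $\mu^{t_1}$. Then $\eta^s=\mu^{t_1/s}$ and $t_1/s>t_1$, so that $\delta(\eta^s)\leq1$. Letting $s\to1$ gives $\delta(\mu^{t_1})\leq1$. So 3 follows from Theorem \ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The group $G$ acts properly on $T$, so edge stabilizers are finite. It is not virtually cyclic and contains a loxodromic element, which is weakly properly discontinuous because the action is proper. By \cite[Theorem 1.2]{Osi16}, these properties imply that $G$ is acylindrically hyperbolic, and in particular nonamenable. The Doeblin condition holds with $\gamma\nu=\mu_0\wedge\mu_1$. We have $a(g)=(1-H^2(\mu_0,\mu_1))^{2d(v,g\cdot v)}$ and $\delta_T>0$. So $\delta(\mu)>1$ if and only if $1-H^2(\mu_0,\mu_1)>e^{-\delta_T/2}$, and Theorem \ref{thm:B} applies.
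\end{proof}

\begin{remark}\label{rem:amenable}
An amenable group can act dissipatively although $\delta(\mu)>1$. Our example is modelled on the random energy model \cite{Der81}. Let $G=\bigoplus_{\mathbb{N}}\Z/2\Z$, exhausted by subgroups $G_n$ of order $2^n$. Put $f(e)=2$ and $f=2^{1-n/2}$ on $G_n\setminus G_{n-1}$. Let $\mu_g$ be the Gaussian measure with mean $f(g)$ and variance $1$. Since $f$ is bounded, the Doeblin condition holds.

The function $f_n=(f-2^{1-(n+1)/2})1_{G_n}$ satisfies $\|f_n\|_2^2=2n+O(1)$, and $f-f_n$ is $G_{n+1}$-invariant. For the $2^n$ elements $g\in G_{n+1}\setminus G_n$, the supports of $f_n$ and $g\cdot f_n$ are disjoint. Therefore
\[
a(g)=e^{-\|f_n\|_2^2/4},\qquad\log\omega_g(x)=\langle x-f,g\cdot f_n\rangle-\langle x-f,f_n\rangle-\|f_n\|_2^2.
\]
So $\delta(\mu)=2\log2>1$. By the Borel--Cantelli lemma, almost surely $\langle x-f,f_n\rangle=o(n)$ and
\[
\sum_{g\in G_{n+1}\setminus G_n}e^{\langle x-f,g\cdot f_n\rangle}\leq n^2\,2^n e^{\|f_n\|_2^2/2}\quad\text{for all large }n.
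\]
Thus $\sum_{G_{n+1}\setminus G_n}\omega_g\leq e^{(\log2-1+o(1))n}$, and the action is dissipative.

Now choose $s$ with $\delta(\eta^s)>1$, using Lemma \ref{lem:noise}. For the path \eqref{eq:path} built from the family $(\eta_g^s)_{g\in G}$, formula \eqref{eq:t1} gives the value $1$, while the action at $t=s<1$ is dissipative. So nonamenability of $G$ cannot be omitted from Theorem \ref{thm:A}.
\end{remark}

\end{document}
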